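\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lv}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
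\newcommand{\N}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\BDI}{\mathrm{BDI}}
\newcommand{\CII}{\mathrm{CII}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Higher commuting varieties beyond the Hermitian case]
{Dimensions of higher commuting varieties of symmetric pairs beyond the Hermitian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\kk\oplus\p$ be a complex semisimple symmetric pair. Pattanayak
proved that $\dim C_r(\N(\p))\le\frac r2\dim\p$ and computed the
dimensions of $C_r(\N(\p))$ and $C_r(\p)$ for Hermitian pairs. We compute
both dimensions for $r=3$ and every inner involution of a simple Lie
algebra, for every $r$ and every quaternionic pair, and for the pairs
$\BDI(m,n)$ and $\CII(m,n)$ whenever $2n\ge(r-1)(m+2)$. We also replace
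the general bound by one that has the correct growth in $r$ for every pair.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be an involution of a complex semisimple Lie algebra $\g$,
with eigenspaces $\kk$ and $\p$. Let $K$ be the connected subgroup of the
adjoint group with Lie algebra $\kk$, and let $\N(\p)$ be the set of
nilpotent elements of $\p$. For a closed subset $X\subseteq\p$, put
\[
 C_r(X)=\{(x_1,\dots,x_r)\in X^r:[x_i,x_j]=0\text{ for all }i,j\}.
\]
We write $D=\dim\p$, $\ell$ for the rank of the pair, and $a(\p)$ for the
largest dimension of an abelian subspace contained in $\N(\p)$.

For $r=2$ the dimensions are known. Extending work of Richardson \cite{Ri}
and Premet \cite{Pr} on Lie algebras, Panyushev \cite{Pan} proved
$\dim C_2(\p)=D+\ell$ and Bulois \cite{Bu} proved $\dim C_2(\N(\p))=D$.
For longer tuples, Levy, Ngo and \v Sivic \cite{LNS} treated
$\mathfrak{gl}_n$ with $n\ge4$ and $r\ge7$. The closest earlier work is
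that of Pattanayak \cite[Theorems A--C]{Pa}, who showed that
\begin{equation}\label{eq:half}
 \dim C_r(\N(\p))\le rD/2\qquad(r\ge2).
\end{equation}
He proved equality for Hermitian pairs, and
$\dim C_r(\p)=\max\{rD/2,\,D+(r-1)\ell\}$ for the simple ones. For a
general pair he showed that $\dim C_r(\N(\p))$ is eventually linear in
$r$, with slope $a(\p)\le D/2$.

Our first result sharpens \eqref{eq:half} for all pairs.

\begin{theoremA}
For every complex semisimple symmetric pair and every $r\ge2$,
\[
 \dim C_r(\N(\p))\le D+\sum_{j=2}^{r-1}
 \max\bigl\{a(\p),\,\lceil D/2\rceil-j\bigr\}.
\]
\end{theoremA}

Our main results are exact formulas. We use Cartan's labels, with
\[
 \BDI(m,n)=(\mathfrak{so}_{m+n},\mathfrak{so}_m\oplus\mathfrak{so}_n),\qquad
 \CII(m,n)=(\mathfrak{sp}_{m+n},\mathfrak{sp}_m\oplus\mathfrak{sp}_n).
\]
Here $1\le m\le n$ and $m+n\ge3$, and $m,n$ are even in type CII. We call
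these the \emph{Grassmannian} pairs. Since $\CII(2,2)\cong\BDI(1,4)$, the
next theorem covers every non-Hermitian pair with $\g$ simple and $\theta$
inner.

\begin{theoremB}
The dimension of $C_3(\N(\p))$ is
\begin{align*}
 &3kn-k(k-1)&&\text{for }\BDI(2k,n),\\
 &(3k+1)n-k^2+1&&\text{for }\BDI(2k+1,n),\\
 &3kn-k(k+1)&&\text{for }\CII(2k,n),\ n\ge4,
\end{align*}
and for the exceptional pairs it is as follows:
\[
\begin{array}{@{}lcccccccc@{}}
\toprule
 &\mathrm{EII}&\mathrm{EV}&\mathrm{EVI}&\mathrm{EVIII}&\mathrm{EIX}
 &\mathrm{FI}&\mathrm{FII}&\mathrm G\\
\midrule
 D&40&70&64&128&112&28&16&8\\
 \dim C_3(\N(\p))&58&91&94&164&166&40&18&11\\
\bottomrule
\end{array}
\]
\end{theoremB}

A pair is \emph{quaternionic} if $\g$ is simple and $\p$ is the odd part
of the grading by the coroot of a long root. Then $D=4h$ for an integer
$h$. The non-Hermitian quaternionic pairs are $\CII(2,2h)$, $\BDI(3,4)$, and
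\begin{equation}\label{eq:wolf}
 \BDI(4,h)\ \ (h\ge4),\qquad
 \mathrm G,\ \mathrm{FI},\ \mathrm{EII},\ \mathrm{EVI},\ \mathrm{EIX}
 \ \ (h=2,7,10,16,28).
\end{equation}
Put
\[
 I_r(h)=\sum_{j=0}^{r-1}\max\{h,2h-j\}=
 \begin{cases}2hr-\binom r2,&r\le h,\\ hr+\binom{h+1}2,&r\ge h.\end{cases}
\]

\begin{theoremC}
Let $r\ge2$. For the pairs \eqref{eq:wolf},
\[
 \dim C_r(\N(\p))=\max\{I_r(h)+1,\ (h+1)r+h\}.
\]
The dimension is $I_r(h)+1$ for $\CII(2,2h)$, it is $(r+1)n$ for
$\BDI(3,n)$, and it is $2r+12$ for $\mathrm{FII}$.
\end{theoremC}

\begin{theoremD}
Consider a Grassmannian pair, and write $m=2k+\pi$ with $\pi\in\{0,1\}$.
Put $q=\binom k2$ in type $\BDI$ and $q=\binom{k+1}2$ in type $\CII$. If
$r\ge4$ and $2n\ge(r-1)(m+2)$, then
\[
 \dim C_r(\N(\p))=rkn-\Bigl(\binom r2-1\Bigr)q+\pi\bigl(n-(r-2)(k-1)\bigr).
\]
If moreover $m$ is even, the maximal-dimensional components are the
varieties $K\cdot C_r(W\otimes\C^n)$ with $W\subseteq\C^m$ maximal
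isotropic. There are two in type $\BDI$ and one in type $\CII$.
\end{theoremD}

\begin{theoremE}
Let $r\ge3$. In every case covered by Theorems \textup{B}, \textup{C} and
\textup{D},
\[
 \dim C_r(\p)=\max\{\dim C_r(\N(\p))+\pi,\ D+(r-1)\ell\},
\]
where $\pi=1$ for $\BDI(m,n)$ with $m$ odd, and $\pi=0$ otherwise.
\end{theoremE}

Many of these values have a common source. An inner involution of a simple
Lie algebra comes from a grading $\g=\g(-2)\oplus\dots\oplus\g(2)$ with
$\p=\g(-1)\oplus\g(1)$. If $d=\dim\g(1)$ and $q=\dim\g(2)$, the expected
dimension of $K\cdot C_r(\g(1))$ is $rd-(\binom r2-1)q$. The Hermitian
formula is the case $q=0$.

We do not determine the dimensions for all pairs and all $r$. For inner
involutions, what remains is $r\ge4$ for EV and EVIII, and for the
Grassmannian pairs outside Theorems C and D. For AI, AII, EI, EIV and
pairs of group type we prove only Theorem A.

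Section~\ref{sec:prelim} reduces the problem to centralisers and gives a
dimension estimate for systems of quadrics. Section~\ref{sec:universal}
proves Theorem A. Sections~\ref{sec:wolf}--\ref{sec:exc} treat the
quaternionic, the Grassmannian and the remaining exceptional pairs, and
together prove Theorems B--D. Section~\ref{sec:full} proves Theorem E, and
Section~\ref{sec:compare} contains comparisons with earlier results.

\section{Preliminaries on centralisers and quadrics}\label{sec:prelim}

Throughout, $s=r-1$ and $E_r(\p)=\dim C_r(\N(\p))-D$. For a vector space
$\n$, the codimension of $C_s(\n)$ is taken in $\n^s$. We often replace a
subspace by a Borel-fixed point in the closure of its orbit, as is
customary in the study of abelian subalgebras \cite{CMPP}.

\subsection{Reduction to a centraliser}

There are finitely many $K$-orbits in $\N(\p)$, and each nonzero
$e\in\N(\p)$ lies in an $\mathfrak{sl}_2$-triple with neutral element
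$H\in\kk$ \cite{KR}. For $e=0$ take $H=0$. Subscripts denote eigenspaces
of $\ad H$. Put
\[
 \n_e=\z_\p(e)\cap\p_{\ge1},\qquad \nu=\dim\n_e,\qquad
 z=\dim(\z_\p(e)\cap\p_0).
\]
Since $[\kk,e]^\perp=\z_\p(e)$, we have $\dim Ke=D-\nu-z$. Since
$\ad e\colon\p_i\to\kk_{i+2}$ is onto for $i\ge0$,
\begin{equation}\label{eq:Delta}
 \Delta:=\tfrac12D-\nu=\tfrac12\dim\p_0+\dim\kk_{\ge3}
 \ \ge\ \tfrac12\dim\kk_2+\dim\kk_{\ge3}.
\end{equation}
Define
\[
 E(e)=\dim C_s(\n_e)-\nu-z=(s-1)\nu-z-\codim C_s(\n_e).
\]
The next lemma adapts an idea used in \cite{Pr,Bu} and \cite[Lemma 2.1]{LNS}.

\begin{lemma}\label{lem:reduce}
Every irreducible component $Z$ of $C_r(\N(\p))$ is the closure of
$K\cdot(\{e\}\times Y)$ for some $e\in\N(\p)$ and some component $Y$ of
$C_s(\n_e)$. All linear combinations of the entries of a point of $Z$ lie
in $\overline{Ke}$. Moreover, $E_r(\p)=\max_eE(e)$.
\end{lemma}

\begin{proof}
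The connected group $K\times\GL_r$ preserves $Z$. The first projection of
$Z$ has a dense orbit $Ke$, and $\GL_r$-stability gives the second
assertion. If $(e,x_2,\dots,x_r)\in Z$, the line $e+\C x_i$ lies in
$\overline{Ke}$. So $x_i\in[\kk,e]\cap\z_\p(e)=\n_e$. Conversely,
$K\cdot(\{e\}\times C_s(\n_e))$ lies in $C_r(\N(\p))$ and has dimension
$D+E(e)$.
\end{proof}

We say that such a component has \emph{type} $e$.

\subsection{Systems of quadrics}

The following estimate is an instance of the classical exponential sum
method; compare \cite{Bi}.

\begin{lemma}\label{lem:quadrics}
Let $\xi\mapsto Q_\xi$ be a linear map from a vector space $\Xi$ to the
quadratic forms on $\C^N$, and let $Y$ be their common zero set. Partition
$\Xi$ into finitely many locally closed sets $\Sigma$ on which $\rk Q_\xi$
has a constant value $\rho_\Sigma$. Then
\[
 \codim Y\ge\dim\Xi-\max_\Sigma(\dim\Sigma-\rho_\Sigma/2).
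\]
If $\dim\Sigma<\rho_\Sigma/2$ for all $\Sigma\ne\{0\}$, then $Y$ is
irreducible of codimension $\dim\Xi$.
\end{lemma}

\begin{proof}
We may assume that the $\Sigma$ are the rank loci. Spread out and
specialise to a finite field of odd characteristic, preserving the
dimensions of these loci and of $Y$, and the number of geometric components
of $Y$. Let $F$ be a finite extension and $\chi$ a nontrivial additive
character of $F$. Then
\[
 |Y(F)|=|F|^{-\dim\Xi}\sum_{\xi\in\Xi(F)}\sum_{x\in F^N}\chi(Q_\xi(x)),
\]
and the inner sum has absolute value $|F|^{N-\rk Q_\xi/2}$. The Lang--Weil
estimate \cite{LW} gives the inequality. Under the second hypothesis,
$|Y(F)|=|F|^{N-\dim\Xi}(1+o(1))$. Every component has dimension at least
$N-\dim\Xi$, so there is only one.
\end{proof}

In a linear space of symmetric or alternating forms, every tangent vector
at $\xi$ to a locus of constant rank vanishes on $\ker\xi\times\ker\xi$.
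We use this to bound $\dim\Sigma$.

\begin{corollary}\label{cor:pairs}
If $r=3$, then $E(e)\le\max_C(\dim C-\dim[C,C])$, where $C$ runs over the
subspaces of $\n_e$.
\end{corollary}

\begin{proof}
Take $\Xi=\kk^*$ and $Q_\xi(x,y)=\xi([x,y])$ on $\n_e^2$. If $C$ is the
radical of this alternating form on $\n_e$, then $\rk Q_\xi=2(\nu-\dim C)$.
The rank locus has codimension at least $\dim[C,C]$ at $\xi$.
\end{proof}

\section{A sharper universal bound}\label{sec:universal}

Let $Y$ be a component of $C_s(\n_e)$, and let $Y_j$ be its image under
projection to the first $j$ entries. Put $\beta_j=\dim Y_j-\dim Y_{j-1}$.
Since $\beta_1\le\nu$,
\begin{equation}\label{eq:beta}
 \dim K\cdot(\{e\}\times Y)\le D+\beta_2+\dots+\beta_s.
\end{equation}

\begin{lemma}\label{lem:increments}
Let $2\le j\le s$. Either $\beta_j\le\lceil D/2\rceil-j$, or for general
$y\in Y$ the elements $e,y_1,\dots,y_s$ lie in an abelian subspace of
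$\n_e$ of dimension at least $\beta_j$.
\end{lemma}

\begin{proof}
If $\n_e$ is abelian, the second alternative holds. Otherwise
$\kk_{\ge2}\ne0$, so $\nu\le\lceil D/2\rceil-1$ by \eqref{eq:Delta}. For
general $y$, let $F_i$ be the centraliser of $y_1,\dots,y_{i-1}$ in $\n_e$.
If the chain $\n_e=F_1\supseteq\dots\supseteq F_j$ is strictly decreasing,
then $\beta_j\le\dim F_j\le\nu-j+1$.

Otherwise $y_i$ centralises $F_i$ for some $i<j$. The component $Y$ is
stable under $\GL_s$, hence under permutations, so $y_{i+1},\dots,y_s$ also
centralise $F_i$. Thus $e$ and all entries of $y$ lie in the abelian
subspace $A=\{x\in F_i:[x,F_i]=0\}$. As $A$ depends only on
$y_1,\dots,y_{i-1}$, we get $\beta_j\le\dim A$.
\end{proof}

Theorem A follows from Lemmas~\ref{lem:reduce} and \ref{lem:increments}
and \eqref{eq:beta}.

\section{Quaternionic nilpotent commuting varieties}\label{sec:wolf}

For a quaternionic pair, $\kk=\mathfrak{sl}_2\oplus\mm$ and
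$\p=\C^2\otimes M$, where $M$ is a symplectic $\mm$-module of dimension
$2h$. Identifying $\mathfrak{sl}_2$ with $S^2\C^2$, we have
\[
 [u\otimes x,u'\otimes x']=\langle x,x'\rangle\,uu'+\det(u,u')\,x\times x'.
\]
Here $x\times x'\in\mm$ is symmetric in $x,x'$, and it vanishes exactly
when $\langle\mm x,x'\rangle=0$.

For the pairs \eqref{eq:wolf}, the unique closed orbit $X\subseteq\PP M$ is
$\PP^1\times Q^{h-2}$, the twisted cubic, $\mathrm{LG}(3,6)$,
$\mathrm{Gr}(3,6)$, the spinor variety of $\mathfrak{so}_{12}$, or
$E_7/P_7$, respectively. It is Legendrian: $T_v=\mm v$ is Lagrangian for
$[v]\in X$ \cite{LM}. The value $a(\p)=h+1$ below can also be derived from
\cite{CMPP}, but we need all the subspaces that attain it.

\begin{proposition}\label{prop:abelian}
For the pairs \eqref{eq:wolf}, the abelian subspaces of $\p$ of dimension
greater than $h$ are exactly
\[
 \lambda\otimes T_v+\C^2\otimes v\qquad(\lambda\in\PP^1,\ [v]\in X).
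\]
They have dimension $h+1$, consist of nilpotent elements, and form a family
of dimension $h$. For $\CII(2,2h)$ no abelian subspace has dimension
greater than $h$.
\end{proposition}

\begin{proof}
The listed subspaces are abelian by the bracket formula, and they are
spanned by nilpotent elements. Call a pair of subspaces $(A',A'')$ of $M$
\emph{large} if $A'+A''$ is isotropic, $A'\times A''=0$, and
$\dim A'+\dim A''>h$. Then $(N,L)=(A'\cap A'',A'+A'')$ is large too, and
$N\ne0$.

Let $A\subseteq\p$ be abelian with $\dim A>h$. For a line
$\lambda\subseteq\C^2$, write
$A\cap(\lambda\otimes M)=\lambda\otimes A'_\lambda$, and let $A''_\lambda$
be the image of $A$ in $(\C^2/\lambda)\otimes M\cong M$. The associated
graded space of $A$ is abelian, so $(A'_\lambda,A''_\lambda)$ is large. In
type CII we have $v\times v\ne0$ for $v\ne0$, so there are no large pairs.
From now on the pair is in \eqref{eq:wolf}.

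\emph{Step 1: every large pair has $\dim N=1$.} Suppose $\dim N\ge2$. We
may assume that $N\subseteq L$ are Borel-stable. In each case we show
$\dim N+\dim L\le h$ or reach another contradiction.

In types EII, EVI, EIX the module $M$ is minuscule. Each weight of $N$
differs by a root from every other weight of $L$. In the graph on the
weights defined by this relation, two adjacent vertices have $4$, $8$, $16$
common neighbours, and cliques have at most $4$, $6$, $7$ vertices. So
$\dim N+\dim L\le10$, $16$, $25$.

In type FI, $N$ contains the weights $(1,1,\pm1)$. So the weights of $L$
are among these two, $(1,0,0)$ and $(0,1,0)$. A vector $x\neq0$ of weight
$(1,0,0)$ has $x\times x\ne0$, so $\dim N+\dim L\le7$. In type G the second
weight vector has nonzero square.

In type BDI, write $M=\C^2\otimes\C^h$, with highest vector $f\otimes u$.
If $N\supseteq\C^2\otimes u$, then $L=\C^2\otimes u$. Otherwise
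$N=f\otimes W$ with $W$ isotropic, and $L\subseteq f\otimes W^\perp$.

Thus $N=\C v$ and $\dim L=h$. Since $L\subseteq(\mm v+\C v)^\perp$, the
orbit of $[v]$ has dimension at most $h-1$. Hence $[v]\in X$ and $L=T_v$.

\emph{Step 2: $\{A',A''\}=\{\C v,T_v\}$.} Otherwise there is a
Borel-stable large pair with both dimensions at least two. Each member
contains the highest weight and a weight obtained from it by subtracting a
simple root. By Step 1 these two simple roots differ. This is possible only
in type BDI, and there the two weight vectors have nonzero product.

\emph{Step 3.} Suppose $A'_\lambda=T_v$ for some $\lambda=\C u$. Then $A$
is spanned by $u\otimes T_v$ and a vector $u'\otimes v+u\otimes y$.
Commutativity gives $y\in T_v^\perp=T_v$, so $A$ is in our list.

Otherwise $\lambda\mapsto A'_\lambda$ is a morphism $v\colon\PP^1\to X$, of
degree $\delta$ say, and there is an exact sequence of bundles
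\[
 0\to\OO(-1-\delta)\to A\otimes\OO\to(v^*T)(1)\to0.
\]
Since $c_1(T)=c_1(X)-h\,c_1(\OO_X(1))$, comparing degrees gives
\[
 (h+1)\delta-\deg v^*c_1(X)=h-1.
\]
For FI, EII, EVI, EIX the index of $X$ is $4,6,10,18$. The equation reads
$4\delta=6$, $5\delta=9$, $7\delta=15$, $11\delta=27$, and for G it reads
$7\delta=3$. None has an integer solution.

In type BDI, write $v=f\otimes u$, of bidegree $(\delta_1,\delta_2)$. Then
$(h-1)\delta_1+3\delta_2=h-1$. If $\delta_1=0$, the globally generated
bundle $(v^*T)(1)$ has the quotient
$((\C^2/f)\otimes u)(1)=\OO(1-\delta_2)$. So $\delta_2=1$ and $h=4$, and
triality reduces this to the other case, $(\delta_1,\delta_2)=(1,0)$. There
$u$ is constant and, in $\p=\C^4\otimes\C^h$,
\[
 P\otimes u\subseteq A\subseteq\C^4\otimes u^\perp,
\]
where $P$ is the nondegenerate hyperplane spanned by the conic
$\lambda\otimes f(\lambda)$. Commuting with $P\otimes u$ forces
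$A\subseteq P\otimes u\oplus P^\perp\otimes u^\perp$. Commuting elements of
the last summand are proportional. So $\dim A\le4\le h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C for \eqref{eq:wolf} and $\CII(2,2h)$]
The commuting tuples in $\lambda\otimes M$ are the isotropic ones. They
form a variety of dimension $I_r(h)$, and varying $\lambda$ gives the lower
bound $I_r(h)+1$. This number equals $D+\sum_{j=2}^s\max\{h,2h-j\}$.

By \eqref{eq:beta} and Lemma~\ref{lem:increments}, a general point of any
larger component has its entries in an abelian subspace $A$ with
$\dim A>h$. In type CII there is no such $A$. In the other cases the union
of the spaces $A^r$ has dimension at most $(h+1)r+h$. Equality holds for
$r>h$, since a general tuple then spans $A$. For $r\le h$ we have
$I_r(h)+1-(h+1)r-h=(r-1)(h-1-r/2)\ge0$.
\end{proof}

\section{Grassmannian nilpotent commuting varieties}\label{sec:grass}

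Put $\ep=1$ in type BDI and $\ep=-1$ in type CII, and define
\[
 q(x)=\tfrac12x(x-\ep),\qquad \psi(x)=\tfrac12x(x+\ep),\qquad
 \psi_+(x)=\psi(\max\{x,0\}).
\]
The natural module is an orthogonal sum $V=V_+\oplus V_-$ of
$\ep$-symmetric spaces of dimensions $m=2k+\pi$ and $n$, and
$\p=V_+\otimes V_-$. The formulas in Theorems B and D say that
$E_r(\p)=E^*$, where
\begin{equation}\label{eq:target}
 E^*=(s-1)\bigl(f(k)-\pi(k-1)\bigr),\qquad f(x)=xn-\tfrac{s+2}2q(x).
\end{equation}
For $m=1$, commuting elements are proportional and $\dim\N(\p)=n-1$, so
$E_r(\p)=s-1=E^*$ for all $r$. We assume $k\ge1$ and $s\ge2$ below.

\subsection{Flat tuples}

Let $W$ have dimension $w$, and let $M$ be a nondegenerate $\ep$-symmetric
space of dimension $c$. On $W\otimes M$ consider the bracket
$[u\otimes v,u'\otimes v']=(v,v')\,uu'$, with values in $\Lambda^2W$ if
$\ep=1$ and in $S^2W$ if $\ep=-1$. Put $Y_s(w,c)=C_s(W\otimes M)$. It is
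defined by $\binom s2q(w)$ equations. For $\ep=1$ its points are the flat
bilinear forms of Cartan and Moore \cite{Mo}.

\begin{proposition}\label{prop:flat}
Put $\alpha=(s-1)(w-\ep)-c$. Then
\[
 \codim Y_s(w,c)\ge\binom s2q(w)-\psi_+(\alpha).
\]
If $\alpha\le0$, then $Y_s(w,c)$ is irreducible. If $\ep=-1$ and $w\ge3$,
then $\codim Y_3(w,2w)=3q(w)$.
\end{proposition}

\begin{proof}
Let $U=\C^s$. The equations form the space $\Xi$ of $\ep$-symmetric forms
on $W\otimes U$ that are alternating in the two $U$-arguments, and
$\rk Q_\xi=c\rk\xi$. Let $\Sigma_\eta$ be the locus where $\rk\xi=2\eta$,
with $\eta\in\frac12\Z$. We claim that
\begin{equation}\label{eq:rankloci}
 \dim\Sigma_\eta\le\eta(s-1)(w-\ep)-q(\eta).
\end{equation}

Let $\eta>0$, $\xi\in\Sigma_\eta$ and $C=\ker\xi$. It suffices to bound the
dimension of the space $\Xi_C$ of forms vanishing on $C\times C$. Each
$W\otimes u$ is isotropic for $\xi$, so its image modulo $C$ has dimension
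at most $\eta$. For $\ep=1$ the same holds for each $u'\otimes U$ with
$u'\in W$. These conditions on $C$ are closed, and $\dim\Xi_C$ is upper
semicontinuous. So we may replace $C$ by a subspace fixed by a Borel
subgroup of $\GL(W)\times\GL(U)$. It is spanned by the cells outside a
Young diagram $I$ with $2\eta$ cells, in a grid with $w$ rows and $s$
columns. The columns of $I$ have length at most $\eta$, and so do its rows
if $\ep=1$.

A basis of $\Xi$ is indexed by the rectangles of the grid and, if $\ep=-1$,
also by the pairs of cells in one row. The space $\Xi_C$ is spanned by the
rectangles with at least two corners in $I$ and the pairs that meet $I$. If
$I$ contains $i$ corners and $i'$ pairs of opposite corners of a rectangle,
then $(i-i')/2=0,\frac12,1,1,1$ for $i=0,\dots,4$. Let $N$ count the pairs
of cells of $I$ in different rows and different columns, and let $R$ count
the pairs in the same row. Summing, we obtain
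\begin{equation}\label{eq:count}
 \dim\Xi_C\le\eta(s-1)(w-\ep)-\tfrac12N-\tfrac{1-\ep}2R,
\end{equation}
with strict inequality if some rectangle has exactly one corner in $I$.

If $\ep=-1$, the bound on columns gives $N+R\ge\eta^2$ and $R\ge\eta$.
This proves \eqref{eq:rankloci}.

If $\ep=1$, we need $N\ge\eta(\eta-1)$. Let the first row and column have
lengths $x+1$ and $y+1$, so that $x,y\le\eta-1$. If $x+y\le\eta$, each cell
has at least $\eta-1$ cells outside its row and column, which suffices.
Otherwise, the first hook contains $xy\ge(\eta-1)(x+y-\eta+1)$ of the pairs
counted by $N$. Each of the other $2\eta-1-x-y$ cells forms such a pair with
$x+y-1\ge\eta-1$ cells of the hook. The total is at least $\eta(\eta-1)$,
and \eqref{eq:rankloci} follows.

Now $\dim\Sigma_\eta-c\eta\le\alpha\eta-q(\eta)\le\psi(\alpha)+\frac18$.
Also $q(\eta)>0$, because for $\ep=1$ the diagram gives $2\eta\le\eta^2$.
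Lemma~\ref{lem:quadrics} yields the first two assertions.

In the last assertion $\alpha=2$, and $2\eta-q(\eta)$ is positive only for
$\eta=1,2$, where it equals $1$. Then $I$ has a nonempty incomplete row, and
the last row of the grid is empty. These two rows and columns $1,3$ form a
rectangle with one corner in $I$, so \eqref{eq:count} is strict.
\end{proof}

\subsection{Signed diagrams}

We recall the description of nilpotent orbits \cite[Chapters 6 and 9]{CM},
\cite{Oh}. For $e\in\N(\p)$, the space $V$ is a sum of Jordan blocks whose
basis vectors lie alternately in $V_+$ and $V_-$. Let $j_\pm$ denote a block
of length $j$ whose last vector, the one killed by $e$, lies in $V_\pm$.
Let $a_j^\pm$ be its multiplicity. The possible diagrams are those with
$a_j^+=a_j^-=:a_j$ for even $j$ and, if $\ep=-1$, with $a_j^\pm$ even for
odd $j$. If $\lambda_i$ is the number of blocks of length at least $i$, and
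$o$ is the number of odd blocks, then
\begin{equation}\label{eq:cent}
 \dim\z_\g(e)=\tfrac12\Bigl(\sum_i\lambda_i^2-\ep o\Bigr),\qquad
 z=\sum_{j\text{ odd}}a_j^+a_j^-+\sum_{j\text{ even}}2\psi(a_j).
\end{equation}
Let $t$ be the common rank of $e|_{V_+}$ and $e|_{V_-}$, and put
\begin{gather*}
 c=a_1^-,\quad c'=a_1^+,\quad a=a_2,\quad b=a_3^+,\quad b'=a_3^-,\quad
 l=\sum_{j\ge4}a_j^+,\quad l'=\sum_{j\ge4}a_j^-,\\
 w=a+b+l,\qquad w'=a+b'+l',\qquad \gamma=t-w,\qquad \gamma'=t-w'.
\end{gather*}
Then $\gamma$ and $\gamma'$ are the ranks of $e^2$ on $V_-$ and $V_+$, and
\[
 m=2w+\gamma+c',\qquad n=2w'+\gamma'+c.
\]

\begin{lemma}\label{lem:diagram}
We have $z\ge cc'+2\psi(a)+bb'$ and $\gamma'\ge w-a+\max\{l,l'\}$. Moreover,
\begin{align}
 \nu&=wc+w'c'+\tfrac12ww'+\tfrac12t(w+w'+\ep)-\omega\label{eq:nu1}\\
 &=wn-q(w)+\tfrac12\gamma(w'-w+\ep)+w'c'-\omega,\label{eq:nu2}
\end{align}
where
\begin{equation}\label{eq:omega}
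 \omega\ge\psi(a)+a\max\{l,l'\}+\tfrac12(bb'+ba_5^++b'a_5^-).
\end{equation}
Finally,
\begin{equation}\label{eq:codim}
 \codim C_s(\n_e)\ge\codim Y_s(w,c)+\codim Y_s(w',c').
\end{equation}
\end{lemma}

\begin{proof}
The bound on $z$ is in \eqref{eq:cent}. The number $\gamma'$ counts the
basis vectors in $V_+$ that are not among the last two of their block. A
block $3_+$ has one, every block of length at least four has at least one,
and an odd block $j_+$ with $j\ge5$ has at least two. Since even blocks come
in pairs, the bound on $\gamma'$ follows.

Use \eqref{eq:cent}, $\lambda_1=m+n-2t$, and
$\dim\z_\p(e)-\dim\z_\kk(e)=\dim\p-\dim\kk$ \cite{KR}. They give
\[
 \nu+z=(w+c')(w'+c)+\tfrac14\sum_{i\ge2}\lambda_i^2
 +\tfrac\ep2\Bigl(t+\sum_{j\text{ even}}a_j\Bigr).
\]
Here $\sum_{i\ge2}\lambda_i^2=2t(w+w')-L$, where $L$ is the sum of the
absolute differences of lengths over unordered pairs of blocks of length at
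least two. So \eqref{eq:nu1} holds with
\[
 \omega=z-cc'+\tfrac14L-\tfrac\ep2\sum_{j\text{ even}}a_j-\tfrac12ww',
\]
and substituting for $c$ and $t$ gives \eqref{eq:nu2}.

Group the even blocks into couples $j_+j_-$ and expand $\omega$ over the
blocks of length at least two. The couples of length $j$ contribute
$\psi(a_j)$ among themselves. Two couples of different lengths contribute at
least $1$. A couple of length $j$ and an odd block of length $i$ contribute
$(|i-j|-1)/2$. Two odd blocks of equal length contribute $0$ or $\frac12$,
according as their signs agree or differ. Two odd blocks of different
lengths contribute at least $\frac12$ if their signs agree, and at least $0$
otherwise. This proves \eqref{eq:omega}.

Let $W_\pm=\ker e\cap\operatorname{im}e\cap V_\pm$, and let $M_\pm$ be the
sum of the blocks $1_\pm$. The subspaces $W_+\otimes M_-$ and
$M_+\otimes W_-$ lie in $\n_e$ and commute with each other. So
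$Y_s(w,c)\times Y_s(w',c')$ is a linear section of the cone $C_s(\n_e)$,
which gives \eqref{eq:codim}.
\end{proof}

\begin{lemma}\label{lem:extremal}
We always have $E_r(\p)\ge E^*$. If $m=2k$, a component whose type has $w=k$
lies in $K\cdot C_r(W\otimes V_-)$ for a maximal isotropic $W\subseteq V_+$.
This variety has dimension $D+E^*$ if $n\ge s(k-\ep)$, and also if $\ep=-1$,
$r=3$ and $n=m\ge6$. In the first case it is irreducible.
\end{lemma}

\begin{proof}
Let $m=2k$. The subspaces $W$ form a variety of dimension $q(k)$, and
$C_r(W\otimes V_-)=Y_r(k,n)$. Choose a component of the latter containing
$(x,0,\dots,0)$ with $xV_-=W$. Its dimension is at least
$rkn-\binom r2q(k)$, and its general point determines $W$. This gives the
lower bound. The last two assertions follow from
Proposition~\ref{prop:flat}.

If $w=k$, then $e^2V_-=0$. By Lemma~\ref{lem:reduce} and polarisation,
$x_ix_jV_-=0$ on a component of type $e$. So $\sum_ix_iV_-$ is isotropic,
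and it lies in some $W$.

Let $m=2k+1$, and take $e$ with diagram $5_+3_+^{k-1}1_-^{n-k-1}$. Then
$z=0$, $\omega=(k-1)/2$ and $\nu=kn-q(k)-k+1$. Let $W$ be the
$k$-dimensional positive weight part of $V_+$. Comparing weights gives
$\p_{\ge1}\subseteq W\otimes V_-\oplus\C e$. Hence
$\dim[\n_e,\n_e]\le q(k)$, and $E(e)\ge(s-1)\nu-\binom s2q(k)=E^*$.
\end{proof}

\subsection{Triples}

\begin{theorem}\label{thm:grass3}
For every Grassmannian pair other than $\CII(2,2)$, we have $E_3(\p)=E^*$.
\end{theorem}

\begin{proof}
Let $e\ne0$, and put $\phi(w,c)=wc-q(w)+\psi_+(w-\ep-c)$. Since
$wc-q(w)+\psi(w-\ep-c)=\psi(c)$, we have $\phi(w,c)\le\psi(c)$. Also
$\phi(w,c)-\phi(w,c-1)\le w$. Proposition~\ref{prop:flat} and
Lemma~\ref{lem:diagram} give $E(e)\le\Phi$, where
\[
 \Phi=\phi(w,c)+\phi(w',c')-cc'+\tfrac12ww'+\tfrac12t(w+w'+\ep)-\zeta,
 \qquad\zeta=\omega+z-cc'.
\]
The integer $S=E^*-\Phi$ depends only on the diagram. If $n>m$ and $c>0$,
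deleting a block $1_-$ (two if $\ep=-1$) lowers $S$ by at least $k-w\ge0$.
So we first consider \emph{reduced} diagrams, those with $m=n$ or $c=0$.

Put $\delta=n-m$, $u=w'-w$ and $y=\gamma'+c$. Then $c'-c=u-\delta$. After
exchanging $V_+$ and $V_-$ if necessary when $m=n$, we have $u\ge\delta$,
and hence $w'\ge1$. Note that
\[
 E^*=\tfrac14(n^2-\delta^2)+\tfrac\ep2m-\pi\bigl(\tfrac n2-\tfrac34\bigr),
 \qquad n=2w'+y.
\]
Using $\phi(w,c)\le\psi(c)$ and $\phi(w',c')\le\psi(c')$, we obtain
\begin{equation}\label{eq:S}
 S\ge\tfrac14y^2+\zeta-q(w)+c\bigl(w'-\tfrac\ep2\bigr)+\tfrac12\gamma'u
 +\delta\bigl(u-\tfrac34\delta\bigr)-\pi\bigl(w'+\tfrac y2-\tfrac34\bigr).
\end{equation}
Write $w=a+b_0+v$ with $b_0=\min\{b,b'\}$. As $w\le w'$, we have
$0\le v\le\max\{l,l'\}$. Therefore $\gamma'\ge b_0+2v$ and
$\zeta\ge3\psi(a)+\frac32b_0^2+av$. This gives
\begin{equation}\label{eq:P}
 \tfrac14(b_0+2v)^2+\zeta-q(w)\ge P:=
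 \psi(v)+\bigl(a-\tfrac{b_0}2\bigr)^2+b_0^2+\ep\bigl(2a+\tfrac{b_0}2\bigr).
\end{equation}

\emph{Type $\BDI$, $m$ even.} Here $S\ge P\ge0$.

\emph{Type $\BDI$, $m$ odd.} The right side of \eqref{eq:S} is
$P_1+P_2+P_3$, where
\begin{gather*}
 P_1=\tfrac14(\gamma'-1)^2+\tfrac12+\zeta-\psi(w),\qquad
 P_2=c\bigl(\tfrac c4+\tfrac{\gamma'}2+w'-1\bigr)\ge0,\\
 P_3=u\bigl(\tfrac{\gamma'}2+\delta-1\bigr)-\tfrac34\delta^2.
\end{gather*}
It suffices to show that the sum exceeds $-1$. If $b_0=v=0$, then
$P_1\ge\frac14(\gamma'-1)^2+\frac12$. Otherwise \eqref{eq:P} gives
\[
 P_1\ge\tfrac34+\tfrac12v(v-3)+\bigl(a-\tfrac{b_0}2\bigr)^2+a+b_0(b_0-1)
 \ge-\tfrac14.
\]
If $\gamma'\ge2$, or if $\gamma'=1$ and $\delta\ge1$, then
$P_3\ge-\frac14$.

If $\gamma'=0$, then $P_1\ge\frac34$. For $\delta\ge1$ we have $P_3\ge-1$.
For $\delta=0$, the integer $c$ is odd, so $P_2+P_3\ge-\frac34$.

Finally let $\gamma'=1$ and $\delta=0$, so that $P_3=-u/2$. Exactly one
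block is $5_-$ or $3_+$, and all other blocks of length at least three are
$3_-$. By \eqref{eq:omega}, $\zeta\ge3\psi(a)+b'/2$. The pair $(w,u)$ is
$(a,b'+1)$ or $(a+1,b'-1)$, and in both cases $P_1+P_3\ge0$.

\emph{Type $\CII$.} Here $b_0$ is even, and
\[
 P=\psi(v)+\bigl(a-\tfrac{b_0}2-1\bigr)^2+b_0\bigl(b_0-\tfrac32\bigr)-1\ge-1.
\]
So $S\ge-1$ for a reduced diagram. Equality forces
$c=\delta=b_0=\gamma'u=0$, $a=1$, and $\gamma'=2v\in\{0,2\}$.

If $\gamma'=0$, then $w'=k=1+b'$ is odd, so $k\ge3$.
Lemma~\ref{lem:extremal}, with $V_+$ and $V_-$ exchanged, bounds the
components of this type.

If $\gamma'=2$, then $w=w'=2$ and the diagram is $4_+4_-2_+2_-$. Here
$\Phi=\nu-z$, so it suffices to see that $\n_e$ is not abelian. Let $e'$
equal $e$ on the blocks of length four and zero on the others. Let $y_0$
embed $2_+$ onto the last two vectors of $4_-$ and kill the other blocks.
Then $e'$ and $y_0-y_0^*$ lie in $\n_e$ and do not commute.

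It remains to consider diagrams that are not reduced, so that $n\ge m+2$.
If $w<k$, the deletion argument gives $S\ge0$. If $w=k$,
Lemma~\ref{lem:extremal} applies.
\end{proof}

\subsection{Longer tuples}

\begin{proof}[Proof of Theorem D]
Now $s\ge3$ and $n\ge s(m/2+1)$. Grouping the entries into
$\lfloor s/2\rfloor$ disjoint pairs gives
$\codim Y_s(w',c')\ge\frac{s-1}2(w'c'-\psi(c'))$. Put
$\alpha=(s-1)(w-\ep)-c$. By Proposition~\ref{prop:flat} and
Lemma~\ref{lem:diagram}, $E(e)\le(s-1)(f(w)+T)$, where
\[
 T=\tfrac12\gamma(w'-w+\ep)+\tfrac12w'c'+\tfrac12\psi(c')-\omega
 +\frac{\psi_+(\alpha)-cc'-2\psi(a)}{s-1}.
\]
Put $j=k-w$ and $S=f(k)-\pi(k-1)-f(w)-T$. We show that $S>0$ if $j\ge1$,
and that $S\ge0$ if $j=0$ and $m$ is odd. With Lemma~\ref{lem:extremal}
this proves the theorem. The two families of subspaces $W$ in type BDI give
distinct components, because a general point determines $W$.

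Put $g=j+\pi/2=(\gamma+c')/2$, $x=w-a$ and $\tau=n-sm/2+\gamma'$. Then
$\tau\ge s+x$, and
\begin{gather}
 w'-w=2g-c'-\gamma',\qquad c=(s-2)w+(s-4)g+2c'+\tau,\label{eq:c}\\
 \alpha\le a+(4-s)g-s-\ep(s-1).\label{eq:alpha}
\end{gather}

Let $j=0$ and $m$ be odd, so that $\alpha\le a\le\psi(a)$. If $c'=1$, then
$w'=a$ and $c\ge(s-1)k-a$, so $T\le\frac12-k$. If $\gamma=1$, there is one
block $5_+$ or $3_-$, and $(w',b)$ is $(a,k-1-a)$ or $(a+1,k-a)$. Since
$\omega\ge\psi(a)+b/2$, we get $T\le1-k$. In both cases $S\ge0$.

Let $j\ge1$, and put $\Lambda=\frac c{s-1}-\frac w2-\frac{c'-\ep}4$. Then
\begin{gather*}
 T\le g(w'-w+\ep)-c'\Lambda-\psi(a)+\frac{\psi_+(\alpha)-2\psi(a)}{s-1},\\
 f(k)-f(w)=j\bigl(n-\tfrac{s+2}4(2w+j-\ep)\bigr).
\end{gather*}
Substituting \eqref{eq:c}, we obtain
\begin{multline*}
 S\ge j\bigl(\tfrac{s-2}2w+\tfrac{3s-10}4j+c'+\tau+\tfrac{s-2}4\ep\bigr)
 -\pi(w+2j)\\
 +c'\Lambda+\psi(a)+\frac{2\psi(a)-\psi_+(\alpha)}{s-1}.
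\end{multline*}

Suppose $s\ge4$. Then $\alpha\le a$, and $c\ge(s-2)w+\frac s2c'+s$ gives
$\Lambda>0$. The coefficient of $j$ in the first term is at least $w+4$.
So $S>0$.

Suppose $s=3$. By \eqref{eq:c}, $\Lambda\ge-j/2$, and $c\ge0$ gives
$j\le w+2c'+\tau$. Hence
\begin{equation}\label{eq:s3}
 S\ge\tfrac j4(a+4x+9+\ep)-\pi(w+2j)+2\psi(a)-\tfrac12\psi_+(\alpha).
\end{equation}
For nonnegative numbers $\beta,A,X,J$ with $\beta\le\min\{2A+2X,A+J\}$, we have
\begin{equation}\label{eq:elementary}
 \beta^2\le4A^2+J(A+4X).
\end{equation}
This is clear if $\beta\le2A$, and otherwise it follows from
$\beta^2-4A^2\le(\beta-A)(2\beta-3A)$. We use it with \eqref{eq:alpha} and
$\alpha\le2(w-\ep)$. For $\ep=1$, take $\beta=\max\{\alpha+1,0\}$ and
$(A,X,J)=(a,x,j-1)$. Then \eqref{eq:s3} gives $S\ge j/2$. For $\ep=-1$ we
may assume $\alpha>0$. Take $\beta=\alpha$ and
$(A,X,J)=(\max\{a-1,0\},x+2,j)$. Since $\psi(\alpha)<\alpha^2/2$ and
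$2\psi(a)\ge A^2$, we get $S>0$.
\end{proof}

\begin{proof}[Proof of Theorem C for $\BDI(3,n)$]
The case $r=2$ is Bulois's theorem. For $r\ge3$, Lemma~\ref{lem:extremal}
gives $E_r(\p)\ge(s-1)n$. If $w=1$, the blocks of length at least two are
$3_+$, $2_+2_-$, $5_+$, $3_+3_-$ or $3_-2_+2_-$. In each case
\eqref{eq:nu2} gives $\nu\le n$. If $w=0$, then
$\nu\le\frac12t(w'+1)+w'(3-t)$, where $w'\le t\le3$ and
$n\ge\max\{3,t+w'\}$. So $\nu\le n$ unless $t=w'=2$, $n=4$ and $\nu=5$. In
that case \eqref{eq:codim} gives
$\codim C_s(\n_e)\ge\codim Y_s(2,1)=s-1$. Thus $E(e)\le(s-1)n$ for every $e$.
\end{proof}

\section{The remaining exceptional pairs}\label{sec:exc}

\subsection{The pair FII}

Here $\p$ is the spin module of $\mathfrak{so}_9$, and the nonzero nilpotent
orbits have dimensions $15$ and $11$ \cite[\S9.6]{CM}. For the first,
$\n_e=\C e$ and $E(e)=s-1$. For the second, $H=(1,1,1,1)$, $z=0$, and
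$\n_e=\p_1\oplus\C e$ with $\dim\p_1=4$. The six sums of two distinct
weights of $\p_1$ are distinct roots, so the bracket is injective on
$\Lambda^2\p_1$. Hence $\dim C_s(\n_e)=(s+3)+s$ and $E(e)=2s-2$. This gives
$\dim C_r(\N(\p))=2r+12$ and completes the proof of Theorem C.

\subsection{Brackets of large subspaces in EV and EVIII}

In type EV, $\kk=\mathfrak{sl}_8$ and $\p=\Lambda^4\C^8$. In type EVIII,
$\kk=\mathfrak{so}_{16}$ and $\p$ is a half-spin module. Put $(d,q)=(35,7)$
and $(64,14)$ respectively, so that $D=2d$.

\begin{proposition}\label{prop:expand}
Let $C\subseteq\N(\p)$ be a linear subspace with $\dim[C,C]<q$. Then
$\dim C-\dim[C,C]\le d-2q$.
\end{proposition}

We may assume that $C$ is Borel-stable, and we identify it with its set of
weights. It contains no two opposite weights. So $[C,C]$ is spanned by the
root spaces of an upper ideal $I$ of positive roots of $\kk$. Every root
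that is a sum of two weights of $C$ belongs to $I$.

\begin{proof}[Proof for $\mathrm{EV}$]
We show that $|I|\le6$ implies $|C|\le21+|I|$. The weights are the
$4$-subsets of $[1,8]$, and $C$ is closed under replacing an element by a
smaller one. Two subsets with intersection $\{i\}$, whose union omits $j$,
add up to $\ve_i-\ve_j$. We write this root as $(i,j)$.

Suppose $(1,4)\in I$; the case $(5,8)\in I$ is symmetric. Then $|I|\ge5$,
and $i\le2<j$ for all $(i,j)\in I$. The subsets containing both or neither
of $1,2$ form $15$ complementary pairs. The other members of $C$ span an
abelian subspace of $\C^2\otimes\Lambda^3\C^6$, the odd part of a subpair of
type EII. By Proposition~\ref{prop:abelian}, $|C|\le15+11$, as required.

Otherwise $I\subseteq[1,4]\times[5,8]$. Let $y$ count the members $A\cup B$
of $C$ with $A\subseteq[1,4]$, $B\subseteq[5,8]$ and $|A|=2$. Any two of them
share at least two elements. If no two complementary sets $A$ occur and no
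two complementary sets $B$ occur, then $y\le9$. If, say, two complementary
sets $A$ occur, then $14$ and $23$ occur. In that case each of
$14,23,24,34$ occurs at most once, and $12,13$ occur at most six times in
all. So $y\le10$ in every case.

Put $S_{ij}=([1,4]\setminus\{i\})\cup\{j\}$ for $i\le4<j$. If $C$ contains
$S_{ij}$ and the complement of $S_{i'j'}$, then $i\ne i'$ and $j\ne j'$. So
if such a complement occurs, at most $10$ members are of these two kinds,
and $|C|\le1+10+10$.

Otherwise $|C|\le17-|M|+y$, where $M=\{(i,j):S_{ij}\notin C\}$. We need
$y\le4+|I|+|M|$, so assume $y>0$ and $|I|+|M|\le5$. To $A\cup B\in C$ attach
the rectangle $R=A\times([5,8]\setminus B)$. Each corner of $R$ lies in $I$
or has its opposite corner in $M$, so $|R\cap I|+|R\cap M|\ge4$. Hence
$|I|+|M|\ge4$, and any two of these rectangles share two corners. They then
all have the same $A$ or all have the same $B$, and $y\le6$.
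\end{proof}

\begin{proof}[Proof for $\mathrm{EVIII}$]
Suppose that $|I|\le13$ and $|C|\ge37+|I|$. Record a weight by the even
subset $T\subseteq[1,8]$ of its negative coordinates. Then $C$ is closed
under replacing an element by a larger one and under deleting two elements.
Two weights add up to a root exactly when they differ in six coordinates.

For $i\le4$, let $n_i$ count the roots $\ve_i\pm\ve_j\in I$ with $j\ge5$.
Then $n_1\ge\dots\ge n_4$. If $n_1$, $n_2$ or $n_3$ is positive, then $|I|$
is at least
\[
 3+n_1,\qquad 5+n_1+n_2,\qquad 6+n_1+n_2+n_3,
\]
respectively. No root in $I$ is supported in $[5,8]$, since $\ve_5+\ve_6$
generates an ideal of size $15$.

For $S\subseteq[1,4]$, let $c_S$ count the $T\in C$ with $T\cap[1,4]=S$. The
sets $T\setminus S$ that occur form an initial segment of
\[
 \varnothing,\,78,\,68,\,\{58,67\},\,57,\,56,\,5678
 \qquad\text{or}\qquad
 8,\,7,\,6,\,\{5,678\},\,578,\,568,\,567,
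\]
where the entries in braces may come in either order. We use three facts.
\begin{enumerate}
\item[(a)] If $S\sqcup S'=[1,4]\setminus\{i\}$ and $n_i\le3$, $5$ or $7$,
then $c_S+c_{S'}\le8$, $11$ or $12$, respectively.
\item[(b)] If moreover $n_i=0$ and $c_S\ge2$, then $c_S+3c_{S'}\le8$.
\item[(c)] If $S\sqcup S'=[1,4]$ and $c_S\ge2$, then $c_{S'}=0$.
\end{enumerate}
For (a), each missing root $\ve_i\pm\ve_j$ forbids four disjoint pairs, and
the two roots $\ve_i\pm\ve_8$ forbid a perfect matching. The roots
$\ve_i-\ve_j$ with $j=5,6,7$ forbid the five pairs $(78,567)$, $(67,568)$,
$(57,678)$, $(56,578)$, $(5678,5)$. For (b), the pairs $(\varnothing,678)$,
$(67,8)$, $(78,6)$, $(68,7)$ are forbidden. For (c), the second entry for
$S$ and the first for $S'$ would give a root supported in $[5,8]$.

\emph{Case 1: $c_1\le1$.} Then $\{1,8\}$ is the only possible member
containing $1$. Let $C^+$ be the set of the other members, and let $p$ count
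all roots $\ve_1\pm\ve_j$ in $I$. By (a), $n_1\ge4$, so $p\ge7$ and
$|C|\ge44$. If $c_1=1$ and $|I|=p$, then $C^+$ avoids the $22$ subsets of
$[2,8]$ at distance six or eight from $\{1,8\}$, and $|C|\le43$. Hence
$|C^+|\ge37+p$.

Apply the matchings of (a) in the coordinates $2,3,4,5$ in place of
$5,6,7,8$. Since $\ve_1-\ve_2\notin I$, we get $|C^+|\le48$ and $p\le11$.
Then $\ve_1-\ve_j\notin I$ for $j\le4$, so $|C^+|\le44$. Thus $p=7$,
$n_1=4$, and all four sums in (a) with $i=1$ equal $11$. In particular
$c_{234}\ge3$, so $2346\in C$. But then $2356$ and $4567$ lie in $C$, and
$c_{23}+c_4\ge15$, a contradiction.

In the other two cases $c_4\ge c_3\ge c_2\ge c_1\ge2$, and $c_S=0$ for
$|S|\ge3$ by (c).

\emph{Case 2: $c_1\ge2$ and $n_3>0$.} Here $n_2\le3$, $n_1\le5$ and
$|C|\ge46$. By (a), each of $c_1+c_{34}$, $c_2+c_{14}$, $c_3+c_{12}$,
$c_4+c_{13}$ is at most $8$. So $c_{23}+c_{24}\ge6$ and $c_{24}\ge3$. By (c),
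$c_{13}=c_{12}=0$. Hence $|C|\le24+(c_3+c_{24})+(c_4+c_{23})$. This is at
most $40$ if $n_1\le3$. Otherwise it is at most $46$, while $|I|\ge12$. Both
are contradictions.

\emph{Case 3: $c_1\ge2$ and $n_3=0$.} By (b),
\[
 c_2+c_{12}+c_{13}+c_{14}\le8,\qquad c_1+c_{23}+c_{24}\le8,\qquad
 c_{23}\le c_{24}\le2.
\]
Put $\sigma=c_1+c_3+c_4+c_{23}+c_{24}+c_{34}$. Then $|C|\le16+\sigma$, so
$|I|\le\sigma-21$. From $\sigma\le32$ we get $n_2\le3$. Then
$c_1+c_{34}\le8$, so $\sigma\le28$ and $|I|\le7$. Hence $n_2=0$ or $n_1=1$,
and (b) or (a) gives $\sigma\le24$. Now $|I|\le3$, so $n_1=0$ and
$\ve_2+\ve_4\notin I$. This last root forbids a perfect matching between the
entries for $S=\{1\}$ and $S=\{3\}$. Therefore
\[
 \sigma=(c_1+c_3)+(c_4+c_{23})+c_{24}+c_{34}\le8+8+2+2<21,
\]
a contradiction.
\end{proof}

\subsection{Triples in EV and EVIII}

\begin{lemma}\label{lem:odd}
If $\ad H$ has an odd eigenvalue, then $\Delta\ge q$.
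\end{lemma}

\begin{proof}
Put $\kappa=\frac12\dim\kk_2+\dim\kk_{\ge3}$. By \eqref{eq:Delta}, $\Delta$
is an integer that is at least $\kappa$. For odd $i>0$, the map
$(\ad e)^i\colon\kk_{-i}\to\p_i$ is bijective. So the odd weight parts
$\kk_{\rm odd}$ and $\p_{\rm odd}$ have the same nonzero dimension.

\emph{Type $\mathrm{EV}$.} The eigenvalues of $H$ on $\C^8$ fall into two
classes modulo $2$, of sizes $i\le4$ and $8-i$. For $i=1,2,3,4$ we have
$\dim\kk_{\rm odd}=14,24,30,32$. The possible values of $\dim\p_{\rm odd}$
are $35$; $30$ or $40$; $35$; $32$ or $38$. So $i=4$, and the weights on
$\Lambda^2\C^4\otimes\Lambda^2\C^4\subseteq\p$ are even.

Suppose one class contains two eigenvalues differing by at least $4$. The
pairs within that class contribute at least $3$ to $\kappa$, and each
eigenvalue of the other class contributes at least $1$. So $\kappa\ge7$.
Otherwise the centred weights on each $\Lambda^2\C^4$ are $(0^6)$,
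$(2,0^4,-2)$ or $(1^3,(-1)^3)$, with the same parity on both factors. Then
$\dim\p_0\ge18$.

\emph{Type $\mathrm{EVIII}$.} We list $H$ by the absolute values of its
coordinates, which are all integers or all half-odd integers. In the first
case the number $i$ of odd coordinates satisfies
$4i(8-i)=\dim\p_{\rm odd}=64$, so $i=4$. A pair of coordinates contributes at
least $1$ to $\kappa$ if one of them is at least $2$, and at least $\frac12$
if both are odd. So $\kappa>13$ if two coordinates are at least $2$.
Otherwise $\kappa\ge14$ unless $H=(2,1^4,0^3)$ or $(1^4,0^4)$, where
$\dim\p_0=32$ or $48$.

In the second case, a pair of coordinates both exceeding $\frac12$
contributes at least $1$ to $\kappa$. A pair $(x,\frac12)$ contributes
$\frac12$, $\frac32$ or $2$ for $x=\frac32$, $x=\frac52$ or $x\ge\frac72$.
So $\kappa\le13$ only in the following cases:
\[
\begin{array}{@{}lcccccc@{}}
\toprule
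 2H&(1^8)&(3,1^7)&(5,1^7)&(3^2,1^6)&(5,3,1^6)&(3^3,1^5)\\
\midrule
 \dim\p_0&70&42&14&42&30&30\\
\bottomrule
\end{array}
\]
Here $\dim\p_0$ is the number of vanishing signed sums of the coordinates;
the parity condition on the signs is automatic by integrality. In the third
case $\dim\kk_{\ge3}=7$. So $\Delta\ge14$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorems C and \ref{thm:grass3}, it remains to show $E_3(\p)=d-2q$ for EV
and EVIII. Let $C\subseteq\n_e$ satisfy $\dim[C,C]\ge q$. If all eigenvalues
of $\ad H$ are even, then $[C,C]\subseteq\kk_{\ge4}$ and $\Delta\ge q$.
Otherwise $\Delta\ge q$ by Lemma~\ref{lem:odd}. So
$\dim C-\dim[C,C]\le d-2q$. Proposition~\ref{prop:expand} gives the same
bound for the other subspaces $C$, and Corollary~\ref{cor:pairs} yields
$E_3(\p)\le d-2q$.

For the lower bound, take the grading with $\g(1)=\Lambda^3\C^7$, or with
$\g(1)$ a half-spin module of $\mathfrak{so}_{14}$. Then $\dim\g(1)=d$ and
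$\dim\g(2)=q$. A nonzero element of $\g(-2)$ acts on $\g(1)$ by exterior or
Clifford multiplication, with rank at least $20$ or $32$. This exceeds $q$,
so $\dim[\g(-2),x]=q$ for general $x\in\g(1)$. Hence $K\cdot\g(1)$ has
dimension $d+q$, and a general $x$ lies in only finitely many members of the
$q$-dimensional family of conjugates of $\g(1)$. A component of $C_3(\g(1))$
through $(x,0,0)$ has dimension at least $3d-3q$. Its $K$-saturation
therefore has dimension at least $3d-2q$.
\end{proof}

\section{The full commuting variety}\label{sec:full}

Let $\lv$ be the centraliser in $\g$ of a semisimple element of $\p$. Put
$c_\lv=\dim(\z(\lv)\cap\p)$ and $\p_\lv=[\lv,\lv]\cap\p$. Up to conjugacy,
$\lv$ is given by a subset $\Gamma$ of the simple restricted roots. Then
$c_\lv=\ell-|\Gamma|$, and $\dim\p_\lv$ is $|\Gamma|$ plus the sum of the
multiplicities of the positive roots spanned by $\Gamma$. The variety
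$C_r(\p)$ is the union of the $K$-saturations of the sets
$(\z(\lv)\cap\p)^r\times C_r(\N(\p_\lv))$, and the conjugates of $\lv$ form
a family of dimension $D-c_\lv-\dim\p_\lv$. These facts are proved in
\cite[\S\S6.2--6.3]{Pa}. A tuple with general semisimple parts determines
$\lv$ as their centraliser. Therefore
\begin{equation}\label{eq:levi}
 \dim C_r(\p)=D+\max_\lv F(\lv),\qquad F(\lv)=s\,c_\lv+E_r(\p_\lv).
\end{equation}
The two extreme choices of $\Gamma$ give $E_r(\p)$ and $s\ell$.

\begin{proof}[Proof of Theorem E]
For pairs of rank one there are no other choices, and the formula follows.

\emph{Exceptional pairs.} In type G, the intermediate $\lv$ have
$F(\lv)=2s-1<s\ell$. In types FI, EII, EVI, EIX the restricted root system
is $F_4$, with multiplicity $1$ on long roots and $(h-4)/3$ on short roots
\cite[Chapter X]{He}. The four maximal proper subsets $\Gamma$ satisfy
$c_\lv+\frac12\dim\p_\lv\le h$, and this quantity does not increase when
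$\Gamma$ shrinks. By \eqref{eq:half} and Theorem C, every $\lv\ne\g$ has
\[
 F(\lv)\le(s-1)h+4\le(s-1)h+h-2\le E_r(\p).
\]

In types EV and EVIII all multiplicities are $1$. The bound
$F(\lv)\le2c_\lv+\frac12\dim\p_\lv$ is at most $21$, respectively $36$, for
all proper $\Gamma$ other than $E_6\subset E_7$ and $E_7\subset E_8$. In the
last case $F(\lv)=23$ by Theorem B. For $E_6\subset E_7$ we have
$\dim\p_\lv=42$, and $a(\p_\lv)\le16$ by \cite{Ma}. Theorem A then gives
$F(\lv)\le2+19=21$.

\emph{Grassmannian pairs.} The pair attached to $\lv$ is a product of a
Grassmannian pair of size $(m-J,n-J)$ and factors of sizes $j_1,j_2,\dots$
with sum $J$; see \cite[Proposition 1.5]{PY}. A factor of size $j$ is
$(\mathfrak{gl}_j,\mathfrak{so}_j)$ or $(\mathfrak{gl}_j,\mathfrak{sp}_j)$.
Let $\vartheta(j)$ be its contribution to $F(\lv)$. Since
$\dim\p_0\ge\rk\g-\rk\kk$ for every pair, \eqref{eq:Delta} gives
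\[
 \vartheta(j)\le s+(s-1)\lfloor j^2/4\rfloor.
\]

Assume first the hypotheses of Theorem B or D. They pass to the smaller
Grassmannian pair, unless it is $\CII(2,2)$, whose contribution is less than
$\vartheta(2)=s$. Let $G(i)$ be the value of $E^*$ for the size
$(2i,2i+n-m)$. The value for $(2i+1,2i+1+n-m)$ is $G(i)+s-1$, which is less
than $G(i)+\vartheta(1)$. So $F(\lv)$ is bounded by an expression
\begin{equation}\label{eq:G}
 G(i)+\sum_\mu\vartheta(j_\mu),\qquad\sum_\mu j_\mu=m-2i.
\end{equation}
The value $G(k)+\pi s=E^*+\pi$ is attained, with $J=\pi$. We show that
\eqref{eq:G} is at most $\max\{G(k)+\pi s,\,s\ell\}$.

Let $s\ge3$, and put $B=(s-1)(m+5)/4$. For $1\le i\le k$,
\[
 G(i)-G(i-1)\ge(s-1)\bigl(n-m+4i-2-\tfrac{s+2}2i\bigr)\ge2B.
\]
Also $\vartheta(j)\le jB$, and $\vartheta(j)\le s+(j-1)B$ for odd $j$. So
\eqref{eq:G} is at most $G(k)+\pi s$.

Let $s=2$, so that $G(i)=i(i+n-m+\ep)$. In type BDI we have
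$\vartheta\le\Theta$, where $\Theta(j)=2j$ for $j\le7$ and
$\Theta(j)=2+\lfloor j^2/4\rfloor$ for $j\ge7$. In type CII we claim that
$\vartheta(2j)\le\Theta(2j):=\max\{2j,j(j-1)\}$. Indeed, let $j\ge2$ and let
$e$ be nilpotent for $(\mathfrak{sl}_{2j},\mathfrak{sp}_{2j})$. Its Jordan
blocks come in equal pairs, so $\dim\p_0>j-1$ and $\nu<j(j-1)$. If there is
one pair of blocks, then $\nu=j-1$, and otherwise $z\ge1$. Thus
$E(e)\le\max\{j-1,j(j-1)-2\}$, which proves the claim.

In both types $\Theta$ is convex with $\Theta(0)=0$, hence superadditive. So
\eqref{eq:G} is at most $G(i)+\Theta(m-2i)$, a convex function of $i$. Its
value at $i=k$ is $G(k)+2\pi$. Its value at $i=0$ is
$\Theta(m)\le\max\{2\ell,G(k)+2\pi\}$.

Finally, let $m\in\{3,4\}$ in type BDI, with $r$ arbitrary. Since
$(\mathfrak{sl}_4,\mathfrak{so}_4)\cong\BDI(3,3)$, we have
$\vartheta(j)\le sj$ for $j\le4$. If $m-J\le1$, this gives $F(\lv)\le s\ell$.
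If $J\ge1$ and $m-J\in\{2,3\}$, then $F(\lv)\le sJ+(s-1)(n-J)=(s-1)n+J$,
with equality for $J=1$. For $m=3$ this is $E_r(\p)+1$. For $m=4$ it is at
most $(s-1)n+n-2\le E_r(\p)$.
\end{proof}

\section{Comparisons with known results}\label{sec:compare}

\begin{remark}
Theorem A is an equality for Hermitian pairs and all $r$, and for the pairs
\eqref{eq:wolf} when $r\le h$. For $\BDI(4,n)$ with $n\ge r$, the dimension
is $rD/2-\binom r2+1$. So the constant $\frac12$ in \eqref{eq:half} cannot be
lowered, even among non-Hermitian pairs.
\end{remark}

\begin{remark}
For $\mathfrak{gl}_n$ with $n\ge4$, the nilpotent dimension is linear in $r$
from $r=7$ on \cite{LNS}. The eventual formula of \cite[Theorem C]{Pa} has no
such uniform threshold. For a pair in \eqref{eq:wolf} with $h\ge4$, that
formula is $(h+1)r+h$. By Theorem C it holds for a given $r\ge2$ exactly when
$r>\binom h2$. For EIX it first holds at $r=379$.
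\end{remark}

\begin{remark}
Some restriction on $r$ is necessary in Theorem D. If $m$ and $n$ are even,
the tensor product of two maximal isotropic subspaces is abelian of dimension
$kn/2$. So the formula fails once $(r-2)(k-\ep)\ge2n$. For large $m$ and $r$,
the range in Theorem D is therefore optimal up to a factor of about two. We
do not know the exact point of transition.
\end{remark}

\begin{thebibliography}{CMPP}

\bibitem[Bi]{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy.
Soc. London Ser. A \textbf{265} (1962).

\bibitem[Bu]{Bu} M. Bulois, \emph{Composantes irr\'eductibles de la
vari\'et\'e commutante nilpotente d'une alg\`ebre de Lie sym\'etrique
semi-simple}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[CMPP]{CMPP} P. Cellini, P. M\"oseneder Frajria, P. Papi and
M. Pasquali, \emph{On the structure of Borel stable abelian subalgebras in
infinitesimal symmetric spaces}, arXiv:1109.4501.

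\bibitem[CM]{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent
orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[He]{He} S. Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem[KR]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations
associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971).

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{Legendrian
varieties}, arXiv:math/0407279.

\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in
finite fields}, Amer. J. Math. \textbf{76} (1954).

\bibitem[LNS]{LNS} P. D. Levy, N. V. Ngo and K. \v Sivic, \emph{Commuting
varieties and cohomological complexity theory}, arXiv:2105.07918.

\bibitem[Ma]{Ma} A. I. Mal'cev, \emph{Commutative subalgebras of semi-simple
Lie algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{9} (1945).

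\bibitem[Mo]{Mo} J. D. Moore, \emph{Submanifolds of constant positive
curvature I}, Duke Math. J. \textbf{44} (1977).

\bibitem[Oh]{Oh} T. Ohta, \emph{The closures of nilpotent orbits in the
classical symmetric pairs and their singularities}, Tohoku Math. J.
\textbf{43} (1991).

\bibitem[Pan]{Pan} D. I. Panyushev, \emph{The Jacobian modules of a
representation of a Lie algebra and geometry of commuting varieties},
Compositio Math. \textbf{94} (1994).

\bibitem[PY]{PY} D. I. Panyushev and O. Yakimova, \emph{Symmetric pairs and
associated commuting varieties}, arXiv:math/0601534.

\bibitem[Pa]{Pa} S. Pattanayak, \emph{Dimensions and maximal-dimensional
components of higher commuting varieties of symmetric pairs},
arXiv:2610.17737.

\bibitem[Pr]{Pr} A. Premet, \emph{Nilpotent commuting varieties of reductive
Lie algebras}, Invent. Math. \textbf{154} (2003).

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Commuting varieties of semisimple
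Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979).

\end{thebibliography}

\end{document}
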